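\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\mo}{{\mathfrak o}}
\newcommand{\mt}{{\mathfrak t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\tHH}{\widehat{\operatorname{HH}}{}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\hY}{\widehat Y}
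\newcommand{\hN}{\widehat N}
\newcommand{\hM}{\widehat M}

\begin{document}

\title{The Hochschild cohomology of a hybrid algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E40, 16E30, 16G20, 16D50.}
\keywords{Hybrid algebra, tame symmetric algebra, Hochschild cohomology, Ext algebra, finite generation, Green walk.}

\begin{abstract}
We prove that every hybrid algebra, in the sense of Erdmann and Skowro\'nski, satisfies the finite generation condition (Fg) for Hochschild cohomology, in every characteristic. It follows that these tame symmetric algebras have Noetherian Ext algebras and a full theory of support varieties.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is finite generation of cohomology for the hybrid algebras of Erdmann and Skowro\'nski \cite{ES-hyb}. We prove that the Ext algebra of a hybrid algebra is a finitely generated module over a subalgebra of the Hochschild cohomology ring with at most two generators. This settles, for all hybrid algebras, the finite generation problem posed by Erdmann in \cite{Erd}.

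Let $K$ be an algebraically closed field, let $A$ be a finite dimensional $K$-algebra, and let $E(A)=\Ext^*_A(A/\rad A,A/\rad A)$. The algebra $A$ satisfies \emph{(Fg)} if $E(A)$ is a finitely generated module over a commutative Noetherian graded subalgebra of $\HH^*(A)$ which contains $\HH^0(A)$. Erdmann, Holloway, Snashall, Solberg and Taillefer \cite{EHSST} showed that, under this condition, the support varieties of \cite{SS} behave like those for finite groups. The condition is far from automatic. Xu \cite{Xu} found an algebra whose Hochschild cohomology is not finitely generated even modulo nilpotence, and Wang and Zhou \cite{WZ} recently found a symmetric one.

Erdmann's problem is to establish (Fg) for tame symmetric algebras, and \cite{Erd} outlines an approach by means of a recursion which is available for hybrid algebras. These algebras unify many of the known tame symmetric algebras. A hybrid algebra is given by a Brauer graph together with a set $\cT$ of distinguished triangles. When $\cT$ is empty it is a Brauer graph algebra, and when every face is distinguished it is a weighted surface algebra. The algebras in between, among them algebras of semidihedral type, are in general neither special biserial nor periodic.

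Condition (Fg) holds for blocks of finite groups, by the theorem of Evens and Venkov, and for periodic algebras. The latter include the selfinjective algebras of finite type \cite{Dug} and the non-singular weighted surface algebras \cite{ES-wsa,ES-gen}. It has also been verified for several families of non-periodic tame symmetric algebras, by Snashall and Taillefer \cite{ST}, Schroll and Snashall \cite{ScSn}, and Erdmann and Solberg \cite{ESo}, using explicit bimodule resolutions or Koszul duality. For symmetric Brauer graph algebras, Antipov and Generalov \cite{AG} proved the weaker statement that $E(A)$ is a finitely generated algebra. Theorem~\ref{thm:main} establishes (Fg) with no restriction on the graph, the triangles, the multiplicities, the parameters or the characteristic. We do not settle the problem for tame symmetric algebras in general.

Our starting point is the description of the Ext algebra of a Brauer graph algebra by Green, Schroll, Snashall and Taillefer \cite[Sections 7 and 8]{GSST}. When there are no truncated edges, they show that the syzygies of a simple module grow at both ends along Green walks. Each basis element of the Ext algebra is then the product of a power of one class of degree two with classes read along a walk. Thus the cohomology has two directions, a central one and that of the walks. Syzygies over a hybrid algebra are no longer string modules, but this division survives. Proposition~\ref{prop:eta} gives a class $\eta$ of degree four which is invertible modulo the modules on the Green walks.

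The difficulty is to find a Hochschild class in the direction of the walks. Theorem~\ref{thm:criterion}, which holds for every selfinjective algebra, shows that it is enough to construct a periodic bimodule which agrees with the regular bimodule where $\eta$ vanishes. This bimodule may be infinite dimensional, as with the idempotent modules of Rickard \cite{Ric}. The proof is modelled on the argument of Zariski \cite{Zar} for extending sections of a line bundle from a divisor. We obtain the bimodule by deforming each walk over a noncommutative base, in the spirit of Laudal \cite{Lau}. No bimodule resolution of the hybrid algebra has to be computed.

Section~\ref{sec:criterion} contains the criterion, and Section~\ref{sec:walks} describes the Green walks and the class $\eta$. In Section~\ref{sec:gradings} we show that a hybrid algebra of infinite type has gradings which remove the obstructions to deforming a walk. The deformation is carried out in Section~\ref{sec:deform}, and the periodic bimodule is built in Section~\ref{sec:bimodule}. Section~\ref{sec:main} treats two singular algebras by coverings, as in \cite[Section 3]{GSST}, and completes the proof.

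\section{Background and Notation}\label{sec:notation}

Throughout, $K$ is algebraically closed, modules are right modules, and paths are written from left to right. An arrow $\alpha$ starts at $\mo(\alpha)$ and ends at $\mt(\alpha)$. Over a selfinjective algebra we work in the stable category of all modules, with morphism spaces $\sHom$ and suspension $\Sigma=\Omega^{-1}$. We write $S$ for the quotient of the algebra by its radical.

We recall the definition of a hybrid algebra from \cite{ES-hyb}. Let $Q$ be a finite connected quiver in which exactly two arrows start, and exactly two arrows end, at each vertex. For an arrow $\alpha$, let $\bar\alpha$ be the other arrow starting at $\mo(\alpha)$. Let $f$ be a permutation of $Q_1$ with $\mo(f(\alpha))=\mt(\alpha)$, and put $g(\alpha)=\overline{f(\alpha)}$. Then $g$ is a permutation and $g^{-1}(\bar\alpha)=f^{-1}(\alpha)$. These data define a connected ribbon graph $\Gamma$, the \emph{Brauer graph}. Its vertices are the $g$-orbits, its edges are the vertices of $Q$, and its faces are the $f$-orbits.

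Choose multiplicities $m_\alpha\geqslant1$ and parameters $c_\alpha\in K\setminus\{0\}$ which are constant on $g$-orbits. Let $\mu_\alpha$ be $m_\alpha$ times the size of the $g$-orbit of $\alpha$. A \emph{$g$-path} is a path $\alpha g(\alpha)\cdots g^{l-1}(\alpha)$, and it is \emph{short} if $1\leqslant l<\mu_\alpha$. We denote this path by $B_\alpha$ when $l=\mu_\alpha$, and by $A_\alpha$ when $l=\mu_\alpha-1$.

Let $\cT\subseteq Q_1$ be a union of $f$-orbits of size $1$ or $3$, such that $\mu_\alpha\geqslant2$ whenever $\bar\alpha\in\cT$. Put $\cI=Q_1\setminus\cT$. An arrow $\alpha$ is \emph{virtual} if $\mu_\alpha=1$, or if $\mu_\alpha=2$ and $\bar\alpha\in\cT$. It is \emph{critical} if $\mu_\alpha=3$, $\alpha\in\cT$ and $f(\alpha)$ is virtual. The \emph{hybrid algebra} $H$ is the quotient of $KQ$ by the following relations.

\textit{Relations of type one.} The elements $c_\alpha B_\alpha-c_{\bar\alpha}B_{\bar\alpha}$ for $\alpha\in Q_1$.

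\textit{Relations of type two.} The elements $\alpha f(\alpha)-c_{\bar\alpha}A_{\bar\alpha}$ for $\alpha\in\cT$, and $\alpha f(\alpha)$ for $\alpha\in\cI$.

\textit{Relations of type three.} The paths $B_\alpha\alpha$; the paths $\alpha f(\alpha)g(f(\alpha))$, unless $\alpha,\bar\alpha\in\cT$ and $\bar\alpha$ is virtual or critical; and the paths $\alpha g(\alpha)f(g(\alpha))$, unless $\alpha,g(\alpha)\in\cT$ and $f(\alpha)$ is virtual or critical.

As in \cite{ES-hyb}, we discard the short list of degenerate data for which these relations do not define a symmetric algebra of the expected dimension. If $\cT=Q_1$, then $H$ is a weighted surface algebra or a local algebra of quaternion type. For $i=\mo(\alpha)$ we put $\omega_i=c_\alpha B_\alpha\in H$. We use the following results of Erdmann and Skowro\'nski.

\begin{thm}\label{thm:ES}
Let $H$ be a hybrid algebra.
\begin{enumerate}[\bf (1)]
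\item {\rm(\cite{ES-hyb})} The algebra $H$ is symmetric. The idempotents $e_i$, the short $g$-paths and the elements $\omega_i$ form a basis of $H$, and the $\omega_i$ span the socle.
\item {\rm(\cite{ES-wsa,ES-gen}, and \cite{ES-CY} in the local case)} If $\cT=Q_1$, then $\Omega^4_{H^e}(H)\cong H$ as bimodules, unless $H$ is the singular disc algebra or the singular tetrahedral algebra.
\end{enumerate}
\end{thm}

Both singular algebras have $\mu_\alpha=3$ for all $\alpha$ and, up to isomorphism, $c_\alpha=1$ for all $\alpha$. The quiver of the disc algebra has vertex set $\ZZ/2$ and arrows $i\to i$ and $i\to i+1$. That of the tetrahedral algebra has vertex set $\ZZ/6$ and arrows $i\to i+4$ and $i\to i+1$.

\section{A criterion for finite generation}\label{sec:criterion}

In this section $A$ is any finite dimensional selfinjective algebra, and $\otimes$ means $\otimes_A$. Let $\cB$ be the stable category of those $A$-bimodules, of arbitrary dimension, which are projective on each side. It is triangulated, $\otimes$ is exact in each variable, and $\cB$ acts on the stable category of $A$. The spaces $\tHH^n=\Hom_\cB(A,\Sigma^nA)$, for $n\in\ZZ$, are finite dimensional, and $\tHH^n=\HH^n(A)$ for $n>0$.

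A morphism $\varphi$ in $\cB$ is invertible as soon as $S\otimes\varphi$ is invertible. Indeed, if $C$ is its cone and $S\otimes C$ is projective, then $\Tor_1^{A^e}(C,S\otimes_KS)\cong\Tor_1^A(S\otimes C,S)=0$. So $C$ is a flat, and hence a projective, bimodule.

\begin{thm}\label{thm:criterion}
Let $\eta\in\HH^d(A)$ with $d>0$ even, and form a triangle
$X\to S\xrightarrow{S\otimes\eta}\Sigma^dS\to\Sigma X$.
Suppose that there is a morphism $\psi\colon G\to A$ in $\cB$ such that
\begin{enumerate}[(i)]
\item $\Sigma^nG\cong G$ for some $n>0$, and
\item $X\otimes\psi$ is invertible.
\end{enumerate}
Then there is a class $\theta\in\HH^*(A)$ of positive even degree such that $E(A)$ is a finitely generated $K[\eta,\theta]$-module.
\end{thm}

\begin{proof}
Put $V^j=\bigcap_{r\geqslant0}\tHH^{j-rd}\eta^r$. Since $\tHH^j$ is finite dimensional, $V^j=\tHH^{j-rd}\eta^r$ for all large $r$. Hence multiplication by $\eta$ maps $V^j$ onto $V^{j+d}$. So $\dim V^j$ is non-increasing along each residue class modulo $d$, and there is an integer $j_0$ such that
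\begin{equation}\label{eq:inj}
\eta\colon V^j\to V^{j+d}\ \text{ is injective for all } j\geqslant j_0.
\end{equation}
Choose a positive even multiple $m$ of $n$ with $m+1-2d\geqslant j_0$. Let $\gamma\colon G\to\Sigma^mA$ be an isomorphism $G\to\Sigma^mG$ followed by $\Sigma^m\psi$.

For $s\geqslant1$, form a triangle
\[
\Sigma^{sd-1}A\xrightarrow{\partial_s}L_s\xrightarrow{\kappa_s}A\xrightarrow{\eta^s}\Sigma^{sd}A
\]
in $\cB$. There are morphisms $\iota_s\colon L_s\to L_{s+1}$ with $\kappa_{s+1}\iota_s=\kappa_s$ and $\iota_s\partial_s=\partial_{s+1}\eta$. By the octahedral axiom, $S\otimes L_s$ is an iterated extension of suspensions of $X$. So (ii) shows that $S\otimes L_s\otimes\psi$ is invertible, and therefore $L_s\otimes\psi$ and $L_s\otimes\gamma$ are invertible. Define
\[
\varphi_s=(\kappa_s\otimes\gamma)(L_s\otimes\psi)^{-1}\colon L_s\to\Sigma^mA,
\qquad \beta_s=\varphi_s\partial_s\in\tHH^{m+1-sd}.
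\]
Since $\otimes$ is a bifunctor, $\varphi_{s+1}\iota_s=\varphi_s$. Thus $\beta_s=\beta_{s+1}\eta$ for all $s$, so that $\beta_2\in V^{m+1-2d}$. Also $\beta_2\eta^2=0$, because $\partial_2\eta^2=0$. By \eqref{eq:inj} we have $\beta_2=0$. Hence $\varphi_2=\theta\kappa_2$ for some $\theta\in\HH^m(A)$.

We claim that $X\otimes\theta$ is invertible. The square of $\eta$ acts as zero on a cone of $\eta$, so $X\otimes\eta^2=0$ and $X\otimes\kappa_2$ is a split epimorphism. Now $\varphi_2$ is the isomorphism $(L_2\otimes\gamma)(L_2\otimes\psi)^{-1}$ followed by $\kappa_2\otimes\Sigma^mA$. So $X\otimes\varphi_2$ is a split epimorphism, and then so is $X\otimes\theta\colon X\to\Sigma^mX$. Its source and target have the same finite number of non-projective indecomposable summands, which proves the claim.

It follows that $\bigoplus_{j\geqslant0}\sHom(S,\Sigma^jX)$ is a finitely generated $K[\theta]$-module. By the long exact sequence of the triangle defining $X$, the part of $E(A)/\eta E(A)$ in degrees greater than $d$ embeds in this module. So $E(A)/\eta E(A)$ is finitely generated over $K[\theta]$, and the result follows from the graded Nakayama lemma.
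\end{proof}

\section{Green walks in a hybrid algebra}\label{sec:walks}

From here to the end of Section~\ref{sec:bimodule}, $H$ is a hybrid algebra with $\cI\neq\emptyset$ which is not isomorphic to $K[x]/(x^2)$. We call an $f$-orbit in $\cI$ a \emph{Green walk}, after \cite{JAG}. The point of this section is that an arrow of $\cI$ multiplies the basis of Theorem~\ref{thm:ES} exactly as it would in a Brauer graph algebra, whatever $\cT$ may be.

\begin{lemma}\label{lem:walk}
Let $\alpha\in\cI$.
\begin{enumerate}[\bf (1)]
\item Left multiplication by $\alpha$ on $e_{\mt(\alpha)}H$ has kernel $f(\alpha)H$. Right multiplication by $f(\alpha)$ on $He_{\mt(\alpha)}$ has kernel $H\alpha$.
\item The module $\alpha H$ is uniserial, with basis the nontrivial initial subpaths of $B_\alpha$. If such a subpath $x$ ends with the arrow $\gamma$, then $xf(\gamma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
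Left multiplication by $\alpha$ kills $\omega_{\mt(\alpha)}$ and the short $g$-paths which begin with $f(\alpha)$, all of which lie in $f(\alpha)H$. It sends the other basis elements of $e_{\mt(\alpha)}H$ bijectively to the nontrivial initial subpaths of $B_\alpha$. This gives the first half of {\bf (1)} and the basis in {\bf (2)}. The second half of {\bf (1)} is symmetric.

We prove $xf(\gamma)=0$ by induction on the length of $x$. This is clear if $\gamma\in\cI$. If $\gamma\in\cT$, then $x=x'\gamma$, where $x'$ ends with an arrow $\gamma'$, and $\bar\gamma=f(\gamma')$. Then $xf(\gamma)=c_{\bar\gamma}x'A_{\bar\gamma}=0$, since $A_{\bar\gamma}$ begins with $f(\gamma')$. It follows that $\alpha H$ is uniserial.
\end{proof}

For $\alpha\in\cI$, put $M_\alpha=e_{\mo(\alpha)}H/\alpha H$. This module is indecomposable and non-projective, and $\Omega M_\alpha=\alpha H\cong M_{f(\alpha)}$. Let $\cC$ be the thick subcategory of the stable category generated by the modules $M_\alpha$.

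Let $Y=\bigoplus_{\alpha\in\cI}e_{\mo(\alpha)}H$ and $\cE=\End_H(Y)$. We regard $\cE$ as an algebra of $\cI\times\cI$ matrices, and write $[\alpha,x,\beta]$ for the matrix whose only nonzero entry is $x\in e_{\mo(\alpha)}He_{\mo(\beta)}$ in position $(\alpha,\beta)$. Letting $x$ run through the basis of $H$ gives a basis of $\cE$. Define
\[
\varepsilon_\alpha=[\alpha,e_{\mo(\alpha)},\alpha],\qquad
a=\sum_{\alpha\in\cI}[\alpha,\alpha,f(\alpha)],\qquad
b=\sum_{\alpha\in\cI}[f(\alpha),c_\alpha A_{g(\alpha)},\alpha].
\]
Since $\alpha A_{g(\alpha)}=B_\alpha$ and $A_{g(\alpha)}\alpha=B_{g(\alpha)}$, we have
\[
a^2=0,\qquad ab=ba=\sum_{\alpha\in\cI}[\alpha,\omega_{\mo(\alpha)},\alpha].
\]
Let $\Delta$ be the span of the idempotents $\varepsilon_\alpha$, and let $N=\Delta\oplus\Delta a$. An $N$-module is projective if and only if the kernel of $a$ on it equals the image of $a$. So $Y$ is a projective left $N$-module, by Lemma~\ref{lem:walk}.

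\begin{lemma}\label{lem:bimod}
We have $\cE=\Delta\oplus\Delta a\oplus\Delta b\oplus\Delta ab\oplus P$, where $P$ has a basis consisting of the elements $y$, $ay$, $ya$, $aya$, for $y$ running through the basis elements of $\cE$ with $aya\neq0$. In particular, $P$ is a projective $N$-bimodule.
\end{lemma}

\begin{proof}
We consider basis elements up to scalars. Call a basis element $y$ \emph{left free} if $ay\neq0$, and \emph{right free} if $ya\neq0$. By the proof of Lemma~\ref{lem:walk}, $y\mapsto ay$ is a bijection from the left free basis elements to the remaining ones, and similarly on the right. Hence the elements listed for $P$ are distinct basis elements. They include every basis element which is free on exactly one side.

Suppose that $y=[\alpha,x,\beta]$ is free on both sides and that $aya=0$. Put $\alpha^-=f^{-1}(\alpha)$. If $x$ is an idempotent and $\beta=\alpha$, then $y=\varepsilon_\alpha$. Otherwise $\alpha^-x\beta$ is a $g$-path which is zero in $H$, while $\alpha^-x$ is not. This forces $\alpha^-x=B_{\alpha^-}$ and $\beta=\alpha^-$, so that $y=\varepsilon_\alpha b$. Conversely, $\varepsilon_\alpha$ and $\varepsilon_\alpha b$ are of this kind. They are distinct, because $f(\alpha)\neq g(\alpha)$.

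Finally, a basis element outside $P$ which is free on neither side has the form $ay$, with $y$ left free and outside $P$. It is therefore some $\varepsilon_\alpha a$ or $\varepsilon_\alpha ab$.
\end{proof}

\begin{cor}\label{cor:hom}
Let $\alpha\in\cI$, and let $\pi_\alpha\colon Y\to M_\alpha$ be the canonical surjection.
\begin{enumerate}[\bf (1)]
\item For any module $X$, the homology of right multiplication by $a$ on $\Hom_H(Y,X)$ is $\bigoplus_{\beta\in\cI}\sHom(M_\beta,X)$.
\item The right $N$-module $\Hom_H(Y,M_\alpha)$ is the direct sum of the simple modules $K\pi_\alpha$ and $K\pi_\alpha b$ and a projective module.
\end{enumerate}
\end{cor}

\begin{proof}
Part {\bf (1)} holds because $(Y,a)$ unrolls to complete resolutions of the modules $M_\beta$. Part {\bf (2)} follows from Lemma~\ref{lem:bimod}, since $\Hom_H(Y,M_\alpha)=\varepsilon_\alpha\cE/\varepsilon_\alpha a\cE$.
\end{proof}

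To obtain the class $\eta$ we fill each Green walk with triangles. This construction is due to Erdmann and Skowro\'nski \cite{ES-hyb}. Subdivide each $\alpha\in\cI$ as $\alpha'\alpha''$, with a new vertex $x_\alpha$ in the middle, and add arrows $\rho_\alpha\colon x_{f(\alpha)}\to x_\alpha$. Keep the $f$-orbits in $\cT$, and take the triples $(\alpha'',f(\alpha)',\rho_\alpha)$ as the other $f$-orbits. The $g$-orbits of the new quiver are the subdivided $g$-orbits of $Q$, which keep their multiplicities and parameters, together with the cycles of arrows $\rho_\alpha$. We give the latter multiplicity $4$ and parameter $1$. Let $\Lambda$ be the resulting weighted surface algebra, and let $e\in\Lambda$ be the sum of the idempotents at the old vertices. Multiplicity $4$ does not occur in a singular algebra, so Theorem~\ref{thm:ES} gives $\Omega^4_{\Lambda^e}(\Lambda)\cong\Lambda$.

\begin{lemma}\label{lem:corner}
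There is an isomorphism $H\cong e\Lambda e$ which fixes the arrows of $\cT$ and sends $\alpha\in\cI$ to $\alpha'\alpha''$. Moreover, $e_{x_\alpha}\Lambda e\cong\alpha H$ as $H$-modules.
\end{lemma}

\begin{proof}
The isomorphism is in \cite{ES-hyb}, and we recall the argument. The relations of type one, the relations $B_\alpha\alpha$, and those of type two for $\alpha\in\cT$, follow from the corresponding relations of $\Lambda$. For $\alpha\in\cI$, the path $\alpha'\alpha''f(\alpha)'$ is a relation of type three of $\Lambda$, as no arrow $\rho_\beta$ is virtual or critical. So $\alpha f(\alpha)$ maps to zero.

The remaining relations follow from these, except for $\alpha f(\alpha)g(f(\alpha))$ with $\alpha\in\cT$, and $\alpha g(\alpha)f(g(\alpha))$ with $\alpha,g(\alpha)\in\cT$. For these, note first that if $\alpha\in\cT$ and $\bar\alpha\in\cI$, then $\bar\alpha'$ is neither virtual nor critical in $\Lambda$. Note also that if $\gamma$ and $g^{-1}(\gamma)$ lie in $\cT$ and $\gamma$ is virtual or critical in $\Lambda$, then the same holds in $H$, because the cycles involved are too short to contain a subdivided arrow. So these relations also follow from relations of $\Lambda$. The resulting homomorphism $H\to e\Lambda e$ sends a basis to a basis.

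The module $e_{x_\alpha}\Lambda e$ has as basis the initial subpaths of $B_{\alpha''}$ which end at old vertices. Left multiplication by $\alpha'$ sends these bijectively to the basis of $\alpha H$.
\end{proof}

\begin{prop}\label{prop:eta}
There is a class $\eta\in\HH^4(H)$ such that the cone of $S\otimes\eta$ lies in $\cC$.
\end{prop}

\begin{proof}
Let $\eta_\Lambda\colon\Lambda\to\Lambda[4]$ be the class of an exact sequence of bimodules
\[
0\to\Lambda\to P_3\to P_2\to P_1\to P_0\to\Lambda\to0
\]
with each $P_i$ projective. Let $\eta$ be its image under the exact functor $e(-)e$.

Put $U=\Lambda/\rad\Lambda$, so that $Ue=S$. For a complex $B$ of $\Lambda$-bimodules, there is a natural morphism $Ue\otimes^{\mathbf L}_HeBe\to(U\otimes^{\mathbf L}_\Lambda B)e$, and it is invertible for $B=\Lambda$. Hence $S\otimes\eta$ is obtained from $U\otimes\eta_\Lambda$ by multiplying by $e$. The cone of $U\otimes\eta_\Lambda$ is a shift of the bounded complex $U\otimes_\Lambda P_\bullet$ of finitely generated projective $\Lambda$-modules. By Lemma~\ref{lem:corner}, multiplying this by $e$ gives a complex whose terms are finite sums of projective modules and modules $\alpha H$ with $\alpha\in\cI$.
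\end{proof}

\section{Gradings and representation type}\label{sec:gradings}

We call a function $\deg\colon Q_1\to\QQ$ \emph{admissible} if every path $B_\alpha$, and every path $\alpha f(\alpha)f^2(\alpha)$ with $\alpha\in\cT$, has degree $1$. If $\alpha\in\cT$, then $B_{\bar\alpha}=A_{\bar\alpha}f^2(\alpha)$. So an admissible function makes all the relations homogeneous, and it grades $H$. The \emph{slope} of a Green walk is the average degree of its arrows. We shall show that a walk can be given slope at most $\frac12$, unless $H$ has finite type.

\begin{lemma}\label{lem:finite}
If $S\in\cC$, then $H$ is of finite representation type.
\end{lemma}

\begin{proof}
Suppose that $H$ is of infinite type, and let $\alpha\in\cI$. The module $M_\alpha$ is periodic under $\tau=\Omega^2$. By \cite{HPR}, its stable Auslander--Reiten component is finite or is a tube. By Auslander's theorem \cite[VI.1.4]{ARS}, the modules in this component have unbounded length, so it is a tube.

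Put $W=\bigoplus_{\beta\in\cI}M_\beta$ and $\ell(X)=\dim\sHom(W,X)$. Then $\ell(\Sigma X)=\ell(X)$, since $\Sigma W\cong W$. Let $\ell_r$ be the value of $\ell$ on the modules of quasi-length $r$ in the tube, and put $\ell_0=0$. Auslander--Reiten triangles give $\ell_{r-1}+\ell_{r+1}\leqslant2\ell_r$.

Let $q$ be the quasi-length of $M_\alpha$. Then $\ell_q=2$ by Corollary~\ref{cor:hom}. In the triangle $\tau M_\alpha\to X\to M_\alpha\to\Sigma\tau M_\alpha$, neither $\sHom(W,X)\to\sHom(W,M_\alpha)$ nor $\sHom(\Sigma W,X)\to\sHom(\Sigma W,M_\alpha)$ is surjective. Hence $\ell_{q-1}+\ell_{q+1}\leqslant2\ell_q-2$, and so $\ell_{q+1}\leqslant\ell_q$. Thus the concave sequence $(\ell_r)$ is bounded.

As $S\in\cC$, the dimension of $\sHom(S,X)$ is then bounded on the tube. This is the length of the socle of $X$, so the modules in the tube have bounded length, a contradiction.
\end{proof}

\begin{prop}\label{prop:slope}
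Suppose that $H$ is of infinite representation type, and let $F$ be a Green walk. Then $F$ has slope at most $\frac12$ for some admissible function.
\end{prop}

\begin{proof}
Consider the bipartite graph whose nodes are the $g$-orbits and the $f$-orbits, and in which each arrow of $Q$ joins the two orbits containing it. This graph is connected. Working along a spanning tree, we see that the sums of $\deg$ over the orbits may be prescribed arbitrarily, provided that the two families of sums have the same total. Admissibility prescribes the sum $1/m_v$ on a $g$-orbit $v$. It prescribes the sum $1$ or $\frac13$ on an $f$-orbit in $\cT$ of size $3$ or $1$ respectively. So if there is a second Green walk, then $F$ may be given any slope.

Now suppose that $F=\cI$. Let $p$ be the size of $F$, let $n_3$ and $n_1$ be the numbers of $f$-orbits in $\cT$ of size $3$ and $1$, and let $h$ be the genus of $\Gamma$. Admissible functions exist, and the slope $\delta$ of $F$ satisfies $p\delta=\sum_v1/m_v-n_3-n_1/3$. We also have
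\[
p=2|Q_0|-3n_3-n_1,\qquad \textstyle\sum_v1-|Q_0|+(n_3+n_1+1)=2-2h,
\]
the second equality being Euler's formula. Therefore
\[
p\Big(\delta-\frac12\Big)=1-2h-\sum_v\Big(1-\frac1{m_v}\Big)-\frac12n_3-\frac56n_1 .
\]
Assume that this is positive. Then $h=0$, and one of the following holds.
\begin{enumerate}[(i)]
\item $\cT=\emptyset$, and at most one multiplicity exceeds $1$.
\item $\cT$ is a single $f$-orbit, and all multiplicities equal $1$.
\end{enumerate}
In case (i), $H$ is a Brauer tree algebra, which has finite type. It remains to show that $S\in\cC$ in case (ii), since then Lemma~\ref{lem:finite} again gives a contradiction.

In case (ii), $\Gamma$ is a plane graph with two faces, so it has a unique cycle. The face $\cT$ contains no leaf of $\Gamma$, since $\mu_\alpha\geqslant2$ when $\bar\alpha\in\cT$. Hence $\Gamma$ is a cycle of length $1$ or $3$, bounding the face $\cT$, with trees attached on the outside.

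If $\alpha\in\cI$ belongs to the $g$-orbit $v$, then the composition factors of $\alpha H\in\cC$ correspond to the half-edges at $v$. By induction from the leaves, the simple module $S_i$ lies in $\cC$ for every edge $i$ of the attached trees.

Let $\beta\in\cT$, and put $\alpha=g(\beta)\in\cI$. By Lemma~\ref{lem:walk}, $U_\beta=A_\alpha H$ is the two-dimensional module on which $\beta$ is the only arrow that acts nontrivially. The composition factors of $\alpha H/U_\beta$ belong to the trees, so $U_\beta\in\cC$. The arrow $\beta$ is not virtual in $\Lambda$, so $U_\beta$ is the restriction of a two-dimensional $\Lambda$-module described in the same way. Let $\xi_\beta\in\Ext^1_\Lambda(S_{\mo(\beta)},S_{\mt(\beta)})$ be the class of this module.

Let $\xi$ be the Yoneda product of the four classes belonging to $\beta$, $f(\beta)$, $f^2(\beta)$ and $\beta$. Simple $\Lambda$-modules are fixed by $\Omega^4$, so $\xi$ is either zero or invertible in the stable category of $\Lambda$. In the latter case $\xi_\beta$ would be a split monomorphism between indecomposable objects, and hence invertible. Then $\Lambda$ would have a two-dimensional projective module, which it does not. So $\xi=0$. Over $H$, each of the four factors has its cone in $\cC$, and so the same is true of their product. As the product is zero, $S_{\mo(\beta)}\in\cC$. Thus $S\in\cC$.
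\end{proof}

\section{Deforming a Green walk}\label{sec:deform}

In this section $H$ has infinite representation type, and we fix a Green walk $F$. We identify $F$ with $\ZZ/p$ so that $f(i)=i+1$, and now use $Y$, $\cE$, $\Delta$, $N$, $a$ and $b$ for the parts of these objects which are indexed by $F$. With $Y_i=\varepsilon_iY$, we have $aY_{i+1}\subseteq Y_i$ and $bY_i\subseteq Y_{i+1}$. We say that $y\in\cE$ has \emph{shift} $n$ if $yY_i\subseteq Y_{i+n}$ for all $i$.

Take the grading of Proposition~\ref{prop:slope}, with slope $\delta\leqslant\frac12$. After shifting the gradings of the modules $Y_i$, we may assume that $a$ is homogeneous of degree $\delta$. Then $b$ has degree $1-\delta$ and $ab$ has degree $1$.

Let $R$ be the ring of formal power series $\sum_{l\geqslant0}t^l\lambda_l$, with $\lambda_l\in\Delta$ and $t\varepsilon_{i+2}=\varepsilon_it$. Thus $R$ is the completed path algebra of one oriented cycle if $p$ is odd, and of two oriented cycles if $p$ is even. Put
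\[
\hY=R\otimes_\Delta Y=\prod_{l\geqslant0}t^lY .
\]
This is an $R$-$H$-bimodule.

\begin{prop}\label{prop:deform}
There are a continuous automorphism $\sigma$ of $R$, with $\sigma(\varepsilon_{i+1})=\varepsilon_i$ and $\sigma(t)\equiv-t$ modulo $t^2R$, and an $H$-linear endomorphism $D$ of $\hY$ such that
\begin{enumerate}[\bf (1)]
\item $D(ry)=\sigma(r)D(y)$ for all $r\in R$ and $y\in\hY$,
\item $D(y)\equiv ay+tby$ modulo $t^2\hY$ for all $y\in Y$, and
\item $D^2=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We look for $\sigma$ and $D$ in the form
\[
\sigma(t)=-t+\sum_{j\geqslant2}t^j\lambda_j,\qquad D(y)=\sum_{l\geqslant0}t^ld_ly\quad(y\in Y).
\]
Here $d_0=a$, $d_1=b$, and $d_l\in\cE$ is homogeneous of shift $2l-1$ and degree $\delta+l(1-2\delta)$. The element $\lambda_j\in\Delta$ is required to be zero unless $\delta=\frac12$ and $2j\equiv2$ modulo $p$. Any such choice defines an automorphism $\sigma$ and a map $D$ satisfying {\bf (1)} and {\bf (2)}. By {\bf (1)} it is enough to verify {\bf (3)} on $Y$, where
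\begin{equation}\label{eq:square}
D^2(y)=\sum_{l,l'\geqslant0}\sigma(t)^lt^{l'}d_{l'}d_ly .
\end{equation}
The coefficients of $t^0$ and $t^1$ in \eqref{eq:square} are $a^2=0$ and $ba-ab=0$.

Let $j\geqslant2$. Suppose that the $d_l$ and $\lambda_l$ with $l<j$ have been chosen so that, when all later ones are set to zero, $D^2(y)\equiv t^joy$ modulo $t^{j+1}\hY$ for all $y\in Y$. Then $o\in\cE$ has shift $2j-2$ and degree $2\delta+j(1-2\delta)$. Comparing the coefficients of $t^j$ in $D^2D(y)=DD^2(y)$ gives
\begin{equation}\label{eq:cocycle}
oa=(-1)^jao .
\end{equation}

Since $\delta\leqslant\frac12$, the degree of $o$ is at least $2-2\delta$. This is greater than each of $0$, $\delta$ and $1-\delta$. So, in the decomposition of Lemma~\ref{lem:bimod}, $o$ has no component in $\Delta$, $\Delta a$ or $\Delta b$. Write $o=\lambda ab+o'$, with $\lambda\in\Delta$ and $o'\in P$. By degree and shift, $\lambda=0$ unless $\delta=\frac12$ and $2j\equiv2$ modulo $p$.

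The element $\lambda ab$ is killed by $a$ on both sides, so $o'$ satisfies \eqref{eq:cocycle}. On the span of a quadruple $y,ay,ya,aya$ in $P$, the solutions of \eqref{eq:cocycle} are spanned by $ya+(-1)^jay$ and $aya$. Hence $o'=wa+(-1)^jaw$ for some $w\in P$, which we may take to be homogeneous of shift $2j-1$ and degree $\delta+j(1-2\delta)$.

Introducing $d_j$ and $\lambda_j$ does not affect the coefficients of \eqref{eq:square} below $t^j$. It changes the coefficient of $t^j$ to
\[
o+d_ja+(-1)^jad_j+\lambda_jab .
\]
We take $d_j=-w$ and $\lambda_j=-\lambda$, and the induction continues.
\end{proof}

Define
\[
\hN=R\oplus Rx,\qquad xr=\sigma(r)x\quad(r\in R),\qquad x^2=0 .
\]
Then $t$ is a regular normal element of $\hN$, and $\hN/t\hN=N$. Letting $x$ act as $D$ makes $\hY$ into an $\hN$-$H$-bimodule with $\hY/t\hY=Y$. Choose a $\Delta$-submodule $Y'$ with $Y=Y'\oplus aY$. The map $\hN\otimes_\Delta Y'\to\hY$ is a map of finitely generated projective $R$-modules which is bijective modulo $t$. Therefore
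\begin{equation}\label{eq:proj}
\hY\cong\hN\otimes_\Delta Y'\ \text{ is a projective left $\hN$-module.}
\end{equation}

The automorphism $\sigma$ plays the part of the quantizing function of \cite{GSST}. For a quantum exterior algebra on two generators, the same construction gives an automorphism which rescales $t$ by the quantum parameter, up to sign and inversion. The existence of $\eta$ excludes this behaviour.

\begin{prop}\label{prop:order}
Some positive even power of $\sigma$ is conjugation by a unit $w\in R$ with $\sigma(w)=w$.
\end{prop}

\begin{proof}
By \eqref{eq:proj}, the bimodule $\hM=\hY/D\hY$ is projective over $R$, and $D$ induces an injection $\hM\to\hY$. Also $\hM/t\hM=\bigoplus_{i\in F}M_i$. The element $t^p$ is central in $R$, so we may invert $t$ and form the $R$-$H$-bimodules
\[
Z=\hM[t^{-1}]/\hM,\qquad Z_r=t^{-r}\hM/\hM\quad(r\geqslant0).
\]
The $H$-module $\hY[t^{-1}]/\hY$ is projective, and there is an exact sequence
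\[
0\to Z\xrightarrow{D}\hY[t^{-1}]/\hY\to Z\to0 .
\]
This gives an isomorphism $u\colon Z\to\Sigma Z$ in the stable category, with $u\sigma(r)=ru$ for all $r\in R$.

We first compute $\sHom(M_i,Z)$ by Corollary~\ref{cor:hom}. Filter the complex $\Hom_H(Y,Z)$ by means of the submodules $Z_r$. The homology of the $r$-th factor has basis the classes $t^{-r}\pi_i$ and $t^{-r}\pi_ib$, for $i\in F$. In $\hM$ we have $ay\equiv-tby$ modulo $t^2\hM$. So the first differential of the spectral sequence sends $t^{-r}\pi_i$ to $-t^{1-r}\pi_{i+2}b$ when $r\geqslant2$, and only the classes $t^{-1}\pi_i$ survive. Thus $\sHom(M_i,Z)$ is one-dimensional, spanned by the inclusion of the summand $M_i$ of $Z_1$. For $\beta\in\cI\setminus F$, the same corollary gives $\sHom(M_\beta,Z)=0$.

Let $\cS$ be the stable endomorphism ring of $Z$. We have just seen that restriction gives a surjection $\cS\to\sHom(Z_1,Z)$, and that it maps $\Delta$ isomorphically onto the target. Since $\Sigma Z\cong Z$, restriction is surjective in every degree. The sequence $0\to Z_1\to Z\xrightarrow{t}Z\to0$ therefore gives an exact sequence
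\[
0\to\cS\xrightarrow{\,\cdot\,t\,}\cS\to\Delta\to0 .
\]
It follows that $R/Rt^r\cong\cS/\cS t^r$ for all $r$. In particular $\cS$ is infinite dimensional. In the limit we obtain a map of $R$-bimodules $\cS\to R$, whose kernel consists of maps that vanish stably on every $Z_r$.

Let $h\in R$ be the image of $u^{-4}(Z\otimes\eta)\in\cS$. The morphism $Z\otimes\eta$ is natural in $Z$, so
\begin{equation}\label{eq:h}
hr=\sigma^4(r)h\qquad\text{for all } r\in R.
\end{equation}
We claim that $h\neq0$. Otherwise $Z\otimes\eta$ vanishes on each $Z_r$. Every map from a finite dimensional module to $Z$ lands in some $Z_r$, so $\eta$ acts as zero on $\bigoplus_j\sHom(\Sigma^jS,Z)$. Then $\sHom(S,Z)$ embeds in $\sHom(X,Z)$, where $X$ is the fibre of $S\otimes\eta$. The latter space is finite dimensional, since $X\in\cC$. So $Z$ is the direct sum of a projective module and a module with finite dimensional socle. Then $\cS$ is finite dimensional, a contradiction.

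The ring $R$ is either prime, or the product of two prime rings which are interchanged by $\sigma$. For central $r$, equation \eqref{eq:h} gives $(\sigma^4(r)-r)h=0$. So $\sigma^4$ is the identity on the centre of one prime factor, and hence, on conjugating by $\sigma$, on the whole centre of $R$.

Put $n=4p$. Then $\sigma^n$ fixes $\Delta$ and the centre, so it fixes the commutative ring $C=\prod_i\varepsilon_iR\varepsilon_i$ which they generate. Each factor of $C$ may be identified with $K[[t^q]]$, where $q$ is the order of $2$ in $\ZZ/p$. We have $\sigma^n(t)=st$ for a unit $s=(s_i)$ of $C$. As $\sigma^n$ fixes the central element $t^q$, the product of the $s_i$ over each orbit of $i\mapsto i+2$ is $1$. We can therefore write $s_i=v_iv_{i+2}^{-1}$ for a unit $v=(v_i)$ of $C$, and then $\sigma^n$ is conjugation by $v$.

Since $\sigma$ commutes with $\sigma^n$, each $\sigma^l(v)$ also induces $\sigma^n$. Hence $\sigma^{n^2}$ is conjugation by $w=v\sigma(v)\cdots\sigma^{n-1}(v)$. Finally $\sigma(w)=w$, because $\sigma^n(v)=v$ and $C$ is commutative.
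\end{proof}

\section{The periodic bimodule of a Green walk}\label{sec:bimodule}

We keep the assumptions and notation of Section~\ref{sec:deform}. For an $H$-module $X$, let $X^\flat$ be the set of $H$-homomorphisms $\hY\to X$ which vanish on some $t^r\hY$. It is a right $\hN$-module under composition. Each $\hY/t^r\hY$ is a finitely generated projective $H$-module, so $X^\flat\cong X\otimes_HH^\flat$. Define an $H$-bimodule and a bimodule map by
\[
G_F=H^\flat\otimes_{\hN}\hY,\qquad \psi_F\colon G_F\to H,\quad \varphi\otimes y\mapsto\varphi(y).
\]
Then $X\otimes\psi_F$ is the evaluation map $X^\flat\otimes_{\hN}\hY\to X$.

Call a right $\hN$-module $C$ \emph{divisible} if $t$ acts on $C$ surjectively and locally nilpotently, and write $C_r=\{c\in C\mid ct^r=0\}$. Multiplication by $t$ on $\hY$ is a split monomorphism of $H$-modules. So $X^\flat$ is divisible, and $(X^\flat)_1=\Hom_H(Y,X)$.

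\begin{lemma}\label{lem:divisible}
If $C$ is divisible and $C_1$ is a projective $N$-module, then $C\otimes_{\hN}\hY$ is a projective $H$-module.
\end{lemma}

\begin{proof}
Multiplication by $t^{r-1}$ identifies $C_r/C_{r-1}$ with the twist of $C_1$ by an automorphism of $N$, so $C_r/C_{r-1}$ is projective over $N$. By \eqref{eq:proj}, the module $C\otimes_{\hN}\hY$ is the union of a chain of submodules with factors $(C_r/C_{r-1})\otimes_NY$. These are projective $H$-modules.
\end{proof}

\begin{prop}\label{prop:G}
The bimodule $G_F$ is projective on each side, and it has the following properties.
\begin{enumerate}[\bf (1)]
\item For some $n>0$, we have $\Omega^nG_F\cong G_F$ in the stable category of bimodules.
\item If $i\in F$, then $M_i\otimes\psi_F$ is invertible in the stable category of $H$.
\item If $\beta\in\cI\setminus F$, then $M_\beta\otimes_HG_F$ is projective.
\end{enumerate}
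\end{prop}

\begin{proof}
As a left $H$-module, $H^\flat$ is a direct sum of copies of $\Hom_H(Y,H)$, so it is projective. By \eqref{eq:proj}, so is $G_F$. The right $N$-module $\Hom_H(Y,H)$ is projective by Lemma~\ref{lem:walk}. If $\beta\in\cI\setminus F$, then $\Hom_H(Y,M_\beta)$ is projective by Corollary~\ref{cor:hom}. So Lemma~\ref{lem:divisible} shows that $G_F$ is projective on the right, and it proves {\bf (3)}.

We now prove {\bf (1)}. Let $\nu$ be the automorphism of $\hN$ which extends $\sigma$ and sends $x$ to $-x$. The kernel of the multiplication map $\hN\otimes_R\hN\to\hN$ is freely generated, as a left module, by $z=1\otimes x-x\otimes1$. We have $zr=\sigma(r)z$ for $r\in R$, and $zx=-xz$. So the kernel is the twisted bimodule $\hN_\nu$, and for each $l\geqslant0$ there is an exact sequence of $\hN$-bimodules
\[
0\to\hN_{\nu^{l+1}}\to\hN\otimes_R\hN_{\nu^l}\to\hN_{\nu^l}\to0,
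\]
which splits on each side. Put $G^l=H^\flat\otimes_{\hN}\hN_{\nu^l}\otimes_{\hN}\hY$. We obtain exact sequences of $H$-bimodules
\[
0\to G^{l+1}\to H^\flat\otimes_RR_{\sigma^l}\otimes_\Delta Y\to G^l\to0 .
\]
The middle term is $H^\flat\otimes_\Delta Y$, with the action of $\Delta$ on $Y$ twisted. It is a direct summand of $H^\flat\otimes_KY$, so it is a projective bimodule. Hence $G^l\cong\Omega^lG_F$ stably.

Let $\sigma^n$ and $w$ be as in Proposition~\ref{prop:order}. Since $n$ is even and $w$ commutes with $x$, the automorphism $\nu^n$ is conjugation by $w$. So $G^n\cong G_F$.

It remains to prove {\bf (2)}. Regard $\pi=\pi_i$ as an element of $M_i^\flat$ which vanishes on $t\hY$. It also vanishes on $D\hY$, so $K\pi$ is an $\hN$-submodule. We have $K\pi\otimes_{\hN}\hY=M_i$, and evaluation restricts to the identity on this module. Put $C=M_i^\flat/K\pi$. By \eqref{eq:proj}, the sequence
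\[
0\to M_i\to M_i^\flat\otimes_{\hN}\hY\to C\otimes_{\hN}\hY\to0
\]
is exact. So it is enough to show that the divisible module $C$ satisfies the hypothesis of Lemma~\ref{lem:divisible}.

Define $\varphi\in M_i^\flat$ by $\varphi(Y)=0$ and $\varphi(ty)=\pi(y)$ for $y\in\hY$. Then $C_1$ is spanned by $\Hom_H(Y,M_i)/K\pi$ and the class of $\varphi$. For $y\in Y$ we have $\varphi(Dy)=\pi(by)$. Moreover $\varphi D$ vanishes on $t\hY$, since $D(t\hY)=tD\hY$. Hence $\varphi x=\pi b$. So $\varphi$ and $\pi b$ span a two-dimensional projective $N$-submodule of $C_1$. By Corollary~\ref{cor:hom}, it has a projective complement, and the proof is complete.
\end{proof}

\section{Finite generation}\label{sec:main}

In this section $H$ is an arbitrary hybrid algebra. The two singular algebras are not periodic and have no Green walks, so we consider them separately. They are coverings of a commutative complete intersection.

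\begin{lemma}\label{lem:singular}
Let $H$ be the singular disc algebra or the singular tetrahedral algebra. Then $E(H)$ is a finitely generated module over a subalgebra of $\HH^*(H)$ generated by two classes of degree $12$.
\end{lemma}

\begin{proof}
Let $A=K[x,y]/(x^2-y^2,y^3)$, and let $J$ be $\ZZ/2$ for the disc algebra and $\ZZ/6$ for the tetrahedral algebra. Grade $A$ by $J$, with $\deg x=4$ and $\deg y=1$. The associated covering algebra $\widetilde A$ has the same quiver as $H$.

In $\widetilde A$, parallel paths of the same length are equal. Paths of length four vanish, and so do paths of length three which are not closed. The relations of $H$ of types one and two are differences of parallel paths of the same length, and those of type three are paths of the two kinds just named. So there is a surjection $H\to\widetilde A$. Both algebras have dimension $6|J|$, and hence $H\cong\widetilde A$.

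The two defining relations of the complete intersection $A$ give $J$-homogeneous classes $\chi_1,\chi_2\in\HH^2(A)$. The Ext algebra $E(A)$ is a finitely generated $K[\chi_1,\chi_2]$-module \cite{Gul}; see also \cite{SS}. The classes $\chi_1^6$ and $\chi_2^6$ have $J$-degree zero, so they are represented by exact sequences of $J$-graded bimodules. The exact functor $B\mapsto\bigoplus_{i,j\in J}B_{j-i}$ lifts them to classes in $\HH^{12}(\widetilde A)$.

Modules over $\widetilde A$ are $J$-graded $A$-modules, so $E(\widetilde A)=\bigoplus_{i,j\in J}E(A)_{j-i}$; compare \cite[Section 3]{GSST}. As a module over $K[\chi_1^6,\chi_2^6]$, this is a direct sum of $|J|$ copies of $E(A)$, and so it is finitely generated.
\end{proof}

We can now prove the main theorem of the paper.

\begin{thm}\label{thm:main}
Let $H$ be a hybrid algebra over an algebraically closed field. Then $E(H)$ is a finitely generated module over a subalgebra of $\HH^*(H)$ generated by at most two homogeneous elements of positive even degree. In particular, $H$ satisfies {\rm(Fg)}.
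\end{thm}

\begin{proof}
If $H$ is periodic as a bimodule, then a periodicity class of even degree suffices. This covers the algebras of finite representation type, by Dugas \cite{Dug}. Together with Theorem~\ref{thm:ES} and Lemma~\ref{lem:singular}, it also covers the case $\cT=Q_1$.

Suppose then that $H$ has infinite type and that $\cI\neq\emptyset$. Let $\eta$ be the class of Proposition~\ref{prop:eta}. Put $G=\bigoplus_FG_F$, where $F$ runs through the Green walks, and let $\psi\colon G\to H$ have components $\psi_F$. By Proposition~\ref{prop:G}, the bimodule $G$ is projective on each side and periodic, and $M_\alpha\otimes\psi$ is invertible for every $\alpha\in\cI$.

The modules $X$ for which $X\otimes\psi$ is invertible form a thick subcategory. This subcategory contains $\cC$, and hence it contains the fibre of $S\otimes\eta$. So Theorem~\ref{thm:criterion} gives a class $\theta$ such that $E(H)$ is finitely generated over $K[\eta,\theta]$. Adjoining the finite dimensional algebra $\HH^0(H)$ gives (Fg).
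\end{proof}

The proof gives no bound on the degree of $\theta$, which depends on the integer $j_0$ in \eqref{eq:inj}. We finish by recording some consequences.

\begin{cor}\label{cor:main}
Let $H$ be a hybrid algebra, and let $M$ be a finite dimensional $H$-module.
\begin{enumerate}[\bf (1)]
\item The algebras $\HH^*(H)$ and $E(H)$ are finitely generated, and are left and right Noetherian.
\item The module $M$ has complexity at most two. It is projective if and only if its support variety is trivial, if and only if $\Ext^n_H(M,M)=0$ for all large $n$.
\item If $M$ is indecomposable and non-projective, and the terms of its minimal projective resolution have bounded dimension, then $M$ is periodic.
\item Every finite dimensional algebra which is derived equivalent to $H$ satisfies {\rm(Fg)}.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $E(H)$ is finite over a central subalgebra with at most two generators. So it is finitely generated and Noetherian, and it has at most linear growth, which bounds the complexity. The remaining statements in {\bf (1)}, {\bf (2)} and {\bf (3)} are consequences of (Fg) for a selfinjective algebra; see \cite[Sections 1, 2 and 5]{EHSST}. Part {\bf (4)} follows from the derived invariance of (Fg), proved in \cite{KPS}.
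\end{proof}

\end{document}
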